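\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Short Proof of the Joint Law of the Knots\\ of Least Angle Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Least Angle Regression (LARS) with Gaussian noise and a general,
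possibly high-dimensional, design. Aza\"is and De Castro showed that, given the
first $K$ selected variables and the next knot, the first $K$ knots are
distributed as independent Gaussian variables conditioned to be ordered, as soon
as the selected variables pass an `Irrepresentable Check'.

We give an elementary and self-contained proof of this theorem. Its main step is
to read the path backwards. In that direction, the Irrepresentable Check says
that the gap between the current level and the correlation of an inactive
variable is increasing. The constraints on the inactive variables therefore need
to be verified at one point only, the end of the path. We also show that the
assumption is necessary up to its equality case, and we recover the exactness of
the Generalized Spacing tests.

\medskip
\noindent\emph{Keywords:} Least Angle Regression; Selective Inference; Spacing
Test; Irrepresentable Condition.
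\end{abstract}

\section{Introduction}

When a regression problem has many predictors, the same data are often used both
to choose a few of them and to assess the choice. Classical tests are then
invalid. Selective inference restores validity by working conditionally on the
outcome of the selection, and so it needs a usable description of the set of
responses that lead to a given outcome.

For Least Angle Regression \cite{EHJT}, the natural statistics are the
\emph{knots}, that is, the correlation levels at which new variables enter. They
underlie the covariance test \cite{LTTT} and the spacing test \cite{TTLT}.
Aza\"is and De Castro \cite{ADC} found the exact post-selection \emph{joint} law
of the knots and built their testing procedures on it. The present paper is
devoted to a simpler proof of that result.

\subsection{The post-selection law of the knots}\label{sec:statement}

Let $X\in\R^{n\times p}$ be a fixed design with columns $X_1,\dots,X_p$, and let
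\[
Y\sim\mathcal N_n(\mu,\sigma^2\mathrm{Id}_n),\qquad \sigma>0 .
\]
The linear model corresponds to $\mu=X\beta^0$, but any $\mu\in\R^n$ is allowed.
Write $[a]=\{1,\dots,a\}$. Following \cite{ADC}, an index $j\in[2p]$ stands for a
variable together with a sign: we set $x_j:=X_j$ and $x_{j+p}:=-X_j$ for
$j\in[p]$. LARS, which is recalled in Section~\ref{sec:lars}, returns knots
$\lambda_1\ge\lambda_2\ge\cdots$ and signed variables
$\hat\imath_1,\hat\imath_2,\ldots\in[2p]$.

Fix $K\geq 1$ and $i_1,\dots,i_K\in[2p]$ such that $x_{i_1},\dots,x_{i_K}$ are
linearly independent. We study the event
\[
\cE:=\{\hat\imath_1=i_1,\dots,\hat\imath_K=i_K\}.
\]
For $0\le k\le K$, let $A_k:=\{i_1,\dots,i_k\}$, let
$H_k:=\mathrm{Span}(x_j:j\in A_k)$, and let $P_k^\perp$ be the orthogonal
projection onto $H_k^\perp$. The \emph{equiangular vector} $u_k$ is defined by
\begin{equation}\label{eq:u}
u_k\in H_k\quad\text{and}\quad \ip{x_j}{u_k}=1\ \text{ for all }j\in A_k ,
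\end{equation}
so that $u_0=0$. The Irrepresentable Check \eqref{eq:irr}, discussed in
Section~\ref{sec:irr}, asks that $\ip{x_j}{u_k}<1$ whenever $j\notin A_k$. Under
this condition we may define, for $k\in[K]$,
\begin{equation}\label{eq:param}
e_k:=P_{k-1}^\perp x_{i_k},\qquad
m_k:=\frac{\ip{e_k}{\mu}}{1-\ip{x_{i_k}}{u_{k-1}}},\qquad
\rho_k:=\frac{\|e_k\|}{1-\ip{x_{i_k}}{u_{k-1}}},\qquad v_k:=\sigma\rho_k .
\end{equation}
Finally, $\varphi_{m,v^2}$ is the density of $\mathcal N(m,v^2)$, and
$C(s):=\{\ell\in\R^K:\ell_1\ge\dots\ge\ell_K\ge s\}$.

\begin{theorem}[Aza\"is and De Castro \cite{ADC}]\label{thm:main}
Suppose that $(i_1,\dots,i_K)$ satisfies \eqref{eq:irr}. Then $\P(\cE)>0$ and,
given $\cE$ and $\lambda_{K+1}$, the vector $(\lambda_1,\dots,\lambda_K)$ has
Lebesgue density $q_{\lambda_{K+1}}$, where
\[
q_s(\ell):=\frac1{Q(s)}\Big(\prod_{k=1}^K\varphi_{m_k,v_k^2}(\ell_k)\Big)
\1_{C(s)}(\ell)
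\]
and $Q(s)>0$ is the normalizing constant. The same holds given $\cE$ and the
whole vector $P_K^\perp Y$.
\end{theorem}

The proof occupies Sections~\ref{sec:coord}--\ref{sec:proof}. Since
$(\hat\imath_1,\dots,\hat\imath_K)$ takes finitely many values, this statement
contains the main theorem of \cite{ADC}, entitled there `Conditional Joint Law of
the LARS knots'. Remark~\ref{rem:dict} matches the two notations. The columns of
$X$ need not be normalized or in general position, and $p$ may exceed $n$.

\subsection{Reading the path backwards}

At each of its steps, LARS compares the entering variable with all the inactive
ones, so $\cE$ is defined by roughly $2pK$ inequalities. Only $K$ inequalities are
visible in Theorem~\ref{thm:main}. This leads to two questions.
\begin{itemize}
\item[\textbf{[Q1]}] \emph{Is there a direct reason for the other inequalities to
disappear?}
\item[\textbf{[Q2]}] \emph{Can they disappear when the Irrepresentable Check
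fails?}
\end{itemize}

The proof in \cite{ADC} runs as follows. An induction first rewrites the LARS
residuals in terms of an array of `frozen' regression residuals, one for each step
and each variable. A Schur complement computation then gives a recursion between
consecutive rows of the array. Starting from a separate study of the first knot,
two more inductions yield the form of $\cE$ and the independence properties.

\medskip\noindent
$\bullet$ \textbf{Contribution (i).} We answer [Q1] with a proof that needs
neither the array nor its recursion, and no matrix computation. Let $r(t)$ be the
residual at correlation level $t$, and call $t-\ip{x_j}{r(t)}$ the \emph{gap} of
the variable $j$. While the active set is $A_k$, this gap has derivative
$1-\ip{x_j}{u_k}$. Hence
\begin{center}
\textbf{the Irrepresentable Check says that inactive gaps are increasing
functions of $t$.}
\end{center}
LARS runs with $t$ decreasing. A gap that is nonnegative at the end of the path
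has therefore been nonnegative all along, and only the last knot keeps a trace of
the unselected variables.

\medskip\noindent
$\bullet$ \textbf{Contribution (ii).} The answer to [Q2] is negative, apart
possibly from the equality case. Proposition~\ref{prop:sharp} shows that the law
in Theorem~\ref{thm:main} cannot hold if some $\ip{x_j}{u_k}$ exceeds $1$.

\subsection{Related works}

The equiangular vectors come from \cite{EHJT}, where they are scaled to unit
length. Rewriting the event that a given variable enters as an inequality between
independent quantities is the device used for the first knot in \cite{LTTT}. The
formula for a knot as a linear form in $Y$ can be found in
\cite[Eq.~(27)]{TTLT}. Conditioning on the component of $Y$ orthogonal to the
statistics of interest is the principle of the polyhedral lemma
\cite{LSST,TTLT}. For the LASSO at a fixed penalty, \cite{SH} describes the
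selection regions by rebuilding the response from the residual, which is close in
spirit to our backward reading.

Apart from \cite{ADC}, the closest work is that of Gregory and Nordman
\cite[Section~3]{GN}. For designs with linearly independent columns, they show
that the increments $u_k-u_{k-1}$ are orthogonal and that the knots are the
coordinates of the response along these increments. They also expand the LARS fit
in this basis, and they use these facts for large-sample inference. Thus the
algebra in Lemma~\ref{lem:coord} and Proposition~\ref{prop:event}(a) below is
known; we reprove it in a few lines. An exact conditional law also requires the
converse statement, Proposition~\ref{prop:event}(b), which is where \cite{ADC}
uses its recursion. Its proof by monotonicity of the gaps is, to our knowledge,
new.

\subsection{Outline and notation}

Section~\ref{sec:setting} recalls the algorithm and the assumption.
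Section~\ref{sec:main} proves Theorem~\ref{thm:main} from the definition of LARS,
without using any result of the papers above. Section~\ref{sec:further}, which is
not needed for the proof, treats the spacing tests and [Q2].

\begin{center}\small
\begin{tabular}{ll}
\toprule
$A_k$, $H_k$, $u_k$ & active set, its span, and its equiangular vector \eqref{eq:u}\\
$m_k$, $v_k=\sigma\rho_k$ & means and standard deviations, see \eqref{eq:param}\\
$r(t)$ & LARS residual at level $t$, see \eqref{eq:lars}\\
$d_k$ & the increment $u_k-u_{k-1}$\\
$L_1,\dots,L_K$, $W$ & coordinates of $Y$ along the $d_k$, and remainder, see \eqref{eq:decomp}\\
$L_{K+1}=\omega(W)$ & value of $\lambda_{K+1}$ on $\cE$, see \eqref{eq:omega}\\
\bottomrule
\end{tabular}
\end{center}

\section{The Algorithm and the Assumption}\label{sec:setting}

\subsection{The residual path of LARS}\label{sec:lars}

LARS lowers a level $t$ from $\lambda_0:=+\infty$ and moves a residual
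$r(t)\in\R^n$ continuously, in stages. During stage $0$ one has $r(t)=Y$. During
stage $k\ge1$,
\begin{equation}\label{eq:lars}
r(t)=r(\lambda_k)-(\lambda_k-t)\,\hat u_k ,
\end{equation}
where $\hat u_k$ is the equiangular vector of
$\hat\imath_1,\dots,\hat\imath_k$. Stage $k\ge0$ ends at the largest
$t\le\lambda_k$ at which the gap $t-\ip{x_j}{r(t)}$ of some
$j\notin\{\hat\imath_1,\dots,\hat\imath_k\}$ is zero. One then sets
$\lambda_{k+1}:=t$ and $\hat\imath_{k+1}:=j$, ties being broken by any fixed
rule. The algorithm halts if it reaches a knot equal to $0$.

The gap of a variable that has entered stays at zero, by \eqref{eq:u}, and a stage
ends as soon as another gap vanishes. Therefore, throughout stage $k$,
\begin{equation}\label{eq:feas}
\ip{x_j}{r(t)}\le t\quad\text{for all }j\in[2p],\quad
\text{with equality for }j\in\{\hat\imath_1,\dots,\hat\imath_k\}.
\end{equation}

\begin{remark}
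Multiplying \eqref{eq:lars} by $X^\top$ gives the `standard formulation' of LARS
in \cite{ADC}. It is harmless to count the opposite of an active variable among
the candidates: its gap is $2t$, which vanishes only at $t=0$. Also, $\hat u_k$
exists for every design, since it is the projection of $r(\lambda_k)/\lambda_k$
onto the span of the active variables.
\end{remark}

\subsection{The Irrepresentable Check}\label{sec:irr}

\begin{definition}[\cite{ADC}]
A sequence $(i_1,\dots,i_K)$ with $x_{i_1},\dots,x_{i_K}$ linearly independent
satisfies the \emph{Irrepresentable Check} if
\begin{equation}\label{eq:irr}\tag{$\mathcal A_{\mathrm{Irr.}}$}
\ip{x_j}{u_k}<1\qquad\text{for all }k\in[K]\text{ and }j\in[2p]\setminus A_k .
\end{equation}
\end{definition}

\noindent The inequality also holds for $k=0$, because $u_0=0$.

\begin{remark}\label{rem:dict}
The notation of \cite{ADC} is based on $R_{ij}=\ip{x_i}{x_j}$, on
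$\mu^0_j=\ip{x_j}{\mu}$ and on the inverse of $M=B^\top B$, where
$B=(x_{i_1}\cdots x_{i_k})$. One has $u_k=BM^{-1}(1,\dots,1)^\top$ and
$P_k^\perp=\mathrm{Id}_n-BM^{-1}B^\top$. So $\ip{x_j}{u_k}$ is the quantity
$\theta_j(i_1,\dots,i_k)$ of \cite{ADC}, and $m_k,\rho_k$ in \eqref{eq:param} are
the parameters with the same names there. Condition \eqref{eq:irr} is the
formulation of \cite[Section~2.3.1]{ADC}, on which the proofs of that paper rely.
Note that $j$ ranges over both signs; see Remark~\ref{rem:signs}.
\end{remark}

\section{The Joint Law of the Knots: Main Argument}\label{sec:main}

In this section, $(i_1,\dots,i_K)$ is fixed and satisfies \eqref{eq:irr}. In
particular, the vectors $u_k$ are not random.

\subsection{Key notion: the increments of the equiangular vectors}\label{sec:coord}

\begin{lemma}\label{lem:coord}
The vectors $d_k:=u_k-u_{k-1}$, $k\in[K]$, form an orthogonal basis of $H_K$. In
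the resulting unique decomposition
\begin{equation}\label{eq:decomp}
Y=\sum_{k=1}^K L_kd_k+W,\qquad W=P_K^\perp Y\in H_K^\perp,
\end{equation}
the variables $L_1,\dots,L_K,W$ are independent, and
$L_k\sim\mathcal N(m_k,v_k^2)$.
\end{lemma}

\begin{proof}
By \eqref{eq:u}, $d_k$ lies in $H_k$ and is orthogonal to $H_{k-1}$. It is
nonzero, as $\ip{x_{i_k}}{d_k}=1-\ip{x_{i_k}}{u_{k-1}}>0$. So $d_k$ spans the line
$H_k\cap H_{k-1}^\perp=\R e_k$, which proves the first claim. The terms of
\eqref{eq:decomp} are the projections of an isotropic Gaussian vector onto
orthogonal subspaces, hence they are independent. Finally,
\[
\ip{e_k}{Y}=L_k\ip{e_k}{d_k}=L_k\ip{x_{i_k}}{d_k}
=L_k\big(1-\ip{x_{i_k}}{u_{k-1}}\big),
\]
which gives the mean and the variance in \eqref{eq:param}.
\end{proof}

Write $L:=(L_1,\dots,L_K)$, and complete this sequence by $L_0:=+\infty$ and
\begin{equation}\label{eq:omega}
L_{K+1}:=\omega(W),\qquad\text{where}\quad
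\omega(w):=\max_{j\in[2p]\setminus A_K}\ \frac{\ip{x_j}{w}}{1-\ip{x_j}{u_K}} .
\end{equation}
The index opposite to $i_1$ contributes $0$ to $\omega(W)$, so $L_{K+1}\ge0$.

\subsection{Key step: the selection event is an ordering}\label{sec:event}

The next statement is deterministic: it holds for every $Y\in\R^n$.

\begin{proposition}\label{prop:event}
\leavevmode
\begin{itemize}
\item[\rm(a)] If $\cE$ occurs, then $\lambda_k=L_k$ for all $k\in[K+1]$. In
particular, $L_1\ge\dots\ge L_{K+1}$.
\item[\rm(b)] If $L_1>\dots>L_{K+1}$, then $\cE$ occurs.
\end{itemize}
\end{proposition}

\begin{proof}
For $\ell_1\ge\dots\ge\ell_K$, consider the continuous path
\[
r_\ell(t):=Y-\sum_{k=1}^K(\ell_k-t)_+\,d_k .
\]
It equals $Y$ for $t\ge\ell_1$. Since $d_1+\dots+d_k=u_k$, it has derivative $u_k$
on $(\ell_{k+1},\ell_k)$ for $1\le k<K$, and
\begin{equation}\label{eq:end}
r_\ell(t)=\Big(Y-\sum_{k=1}^K\ell_kd_k\Big)+t\,u_K\qquad\text{for }t\le\ell_K .
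\end{equation}

\smallskip\noindent
(a) On $\cE$, the LARS residual \eqref{eq:lars} coincides on
$[\lambda_{K+1},\infty)$ with $r_\ell$ for $\ell=(\lambda_1,\dots,\lambda_K)$. Put
$V:=Y-\sum_{k\le K}\lambda_kd_k$. By \eqref{eq:end}, the inequalities
\eqref{eq:feas} at $t=\lambda_{K+1}$ read
\[
\ip{x_j}{V}\le\lambda_{K+1}\big(1-\ip{x_j}{u_K}\big),\qquad j\in[2p],
\]
with equality for $j\in A_K$ and for $j=\hat\imath_{K+1}\notin A_K$. For
$j\in A_K$ the right-hand side is zero, so $V\perp H_K$. The uniqueness of
\eqref{eq:decomp} gives $V=W$ and $\lambda_k=L_k$ for $k\in[K]$. For
$j\notin A_K$, dividing by $1-\ip{x_j}{u_K}>0$ gives $\lambda_{K+1}=\omega(W)$.

\smallskip\noindent
(b) Let $g_j(t):=t-\ip{x_j}{r_L(t)}$ be the gaps along the path $r_L$. By
\eqref{eq:end},
\[
g_j(L_{K+1})=L_{K+1}\big(1-\ip{x_j}{u_K}\big)-\ip{x_j}{W}.
\]
This is zero for $j\in A_K$, and it is nonnegative for $j\notin A_K$ by
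\eqref{eq:omega}. On the interval $(L_{k+1},L_k)$, $0\le k\le K$, one has
$g_j'=1-\ip{x_j}{u_k}$. This is zero for $j\in A_k$, and it is positive for
$j\notin A_k$ by \eqref{eq:irr}. Integrating upwards from $L_{K+1}$, and using
$A_k\subset A_{k+1}\subset\dots\subset A_K$, we obtain
\begin{equation}\label{eq:zeros}
\{j:\ g_j(t)=0\}=A_k\qquad
\text{for every real }t\in(L_{k+1},L_k],\quad 0\le k\le K .
\end{equation}

This says that $r_L$ obeys the rules of LARS. Indeed, suppose that LARS begins
stage $k<K$ on the path $r_L$, at level $L_k$, having selected $i_1,\dots,i_k$.
This is the case for $k=0$. It then moves with derivative $u_k$, as $r_L$ does
down to level $L_{k+1}$. By \eqref{eq:zeros}, no new gap vanishes above that
level, and exactly one vanishes at that level, namely the gap of $i_{k+1}$. So
LARS selects $i_{k+1}$ and begins stage $k+1$ on $r_L$, at level $L_{k+1}>0$.
After $K$ such stages, $\cE$ has occurred.
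\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

By Lemma~\ref{lem:coord}, $L$ has density $\prod_k\varphi_{m_k,v_k^2}(\ell_k)$ and
is independent of $W$. Ties among $L_1,\dots,L_K,\omega(W)$ thus have probability
zero. By Proposition~\ref{prop:event}, $\cE=\{L\in C(\omega(W))\}$ up to a null
set, and $(\lambda_1,\dots,\lambda_{K+1})=(L,\omega(W))$ on $\cE$. For bounded
Borel functions $f$ and $h$, Fubini's theorem gives
\[
\E\big[\1_{\cE}\,h(W)f(\lambda_1,\dots,\lambda_K)\big]
=\E\Big[Q(\omega(W))\,h(W)\int f\,q_{\omega(W)}\Big].
\]
The choice $f=1$ shows that $\P(\cE\mid W)=Q(\omega(W))>0$. The right-hand side is
therefore $\E\big[\1_\cE\,h(W)\int f\,q_{\lambda_{K+1}}\big]$, which is the claim
given $\cE$ and $W$. Restricting $h$ to functions of $\omega(W)$ yields the claim
given $\cE$ and $\lambda_{K+1}$. \qed

\section{Spacing Tests and Sharpness of the Assumption}\label{sec:further}

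\subsection{Exactness of the Generalized Spacing tests}

Let $0\le a<b<c\le K+1$. On $\cE$, and for $\lambda_c\le t\le\lambda_a$, put
\[
\mathbb F_{abc}(t):=\int
\1_{\{\lambda_a\ge\ell_{a+1}\ge\dots\ge\ell_{c-1}\ge\lambda_c,\ \ell_b\le t\}}
\prod_{k=a+1}^{c-1}\varphi_{0,v_k^2}(\ell_k)\,\mathrm d\ell_k ,
\qquad
\hat\alpha_{abc}:=1-\frac{\mathbb F_{abc}(\lambda_b)}{\mathbb F_{abc}(\lambda_a)} .
\]
This is the $p$-value of \cite{ADC}, where the integral is written in the
variables $\Phi(\ell_k/v_k)$, with $\Phi$ the standard normal distribution
function.

\begin{corollary}[\cite{ADC}]
Assume \eqref{eq:irr} and $\mu\in H_a$. Given $\cE$ and
$\lambda_1,\dots,\lambda_a$, the variable $\hat\alpha_{abc}$ is uniform on
$(0,1)$.
\end{corollary}

\begin{proof}
For $k>a$ one has $e_k\perp H_a$, so $m_k=0$. Condition on $\cE$, on
$\lambda_1,\dots,\lambda_a$ and on $\lambda_c,\dots,\lambda_{K+1}$. By
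Theorem~\ref{thm:main}, the distribution function of $\lambda_b$ is then
$\mathbb F_{abc}/\mathbb F_{abc}(\lambda_a)$. It is continuous, so
$\hat\alpha_{abc}$ is uniform. It remains to average over
$\lambda_c,\dots,\lambda_{K+1}$.
\end{proof}

In particular, uniformity persists given $\cE\cap\{\hat m\le a\}$ when $\hat m$ is
a stopping rule in the sense of \cite{ADC}, since on $\cE$ the event
$\{\hat m\le a\}$ is determined by $\lambda_1,\dots,\lambda_a$. The results of
\cite{ADC} on unknown variance, on power and on the false discovery rate are
separate statements, which we do not examine here.

\subsection{When the Irrepresentable Check fails}

\begin{proposition}\label{prop:sharp}
Let $x_{i_1},\dots,x_{i_K}$ be linearly independent, and suppose that
$\kappa:=\ip{x_j}{u_k}>1$ for some $j\in[2p]$ and $k\in[K]$. Then, on $\cE$,
\[
\lambda_k\le\frac{\kappa+1}{\kappa-1}\,\lambda_{k+1}.
\]
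Hence, if $\P(\cE)>0$, the law of $(\lambda_1,\dots,\lambda_K)$ given $\cE$ and
$\lambda_{K+1}$ cannot have a density that is positive on $C(\lambda_{K+1})$.
\end{proposition}

\begin{proof}
Use \eqref{eq:lars}, then apply \eqref{eq:feas} to $x_j$ and to $-x_j$:
\[
(\lambda_k-\lambda_{k+1})\,\kappa
=\ip{x_j}{r(\lambda_k)}+\ip{-x_j}{r(\lambda_{k+1})}\le\lambda_k+\lambda_{k+1}.
\]
This is the stated bound. For every $s\geq 0$, with $\ell_{K+1}:=s$, the points of
$C(s)$ such that $\ell_k>\frac{\kappa+1}{\kappa-1}\ell_{k+1}$ form a set of
positive Lebesgue measure, and the second claim follows.
\end{proof}

\begin{remark}\label{rem:signs}
In terms of the columns of $X$, condition \eqref{eq:irr} reads
$|\ip{X_j}{u_k}|<1$ for every column not selected in the first $k$ steps. The
display that first introduces the condition in \cite[Section~2.3]{ADC} has no
absolute value, and it has to be read with both signs, as in the formulation quoted
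in Remark~\ref{rem:dict}. Indeed, take $X_1=(1,0)^\top$, $X_2=(-2,1)^\top$, $K=1$
and $i_1=1$. Then $\ip{X_2}{u_1}=-2<1$, and $\cE$ occurs for all $Y$ near
$(1,2)^\top$. Yet Proposition~\ref{prop:sharp}, applied to $-X_2$, forces
$\lambda_1\le3\lambda_2$ on $\cE$.
\end{remark}

\end{document}
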